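\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\naf}{\mathit{not}\,}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\recap}[2]{\medskip\noindent\textit{#1.} #2}

\title{Answer Sets Need Superlinear SAT Encodings\\ under Weak \#ETH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The answer sets of a normal logic program of size $n$ can be encoded, using new atoms, by a propositional formula of size $O(n\log n)$. We show that size $\Omega(n\sqrt{\log n})$ is necessary, unless the models of a 3-CNF with $v$ variables can be counted in time $2^{O(v^{1-\eta})}$, up to a polynomial factor, for some $\eta>0$. The bound allows arbitrary new atoms and any number of models per answer set, and it places no restriction on how the formula is found. It holds already for ordered programs without negation as failure, and for the acyclicity constraint on graphs of bounded degree. The reason is that the order in which atoms are derived can carry logarithmically many bits per atom. Using the same effect we prove, without any assumption, that a nondeterministic Turing machine that takes $T$ steps on inputs of length $n$ is simulated by a normal program of size $O(T+n\log\log n)$.

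\medskip\noindent\textit{Keywords:} answer set programming, ordered logic programs, satisfiability, succinctness, lower bounds
\end{abstract}

\section{Introduction}

The members of an answer set \cite{GL} must be derivable one after the other, without circular support. A propositional formula has no such notion of order, so a translation from programs into SAT has to supply one. Janhunen's translation \cite{Jan}, the most compact general one that is known, gives each atom a binary number that records when it is derived. It maps a normal program of size $n$ to a formula of size $O(n\log n)$.

Van Nieuwenborgh and Vermeir \cite{VNV} compare the features of logic programs by simulating one with another. They show, for example, that a preference order on rules can replace negation as failure at the cost of a constant factor in size. The corresponding question for classical logic concerns the feature that all these languages share: can foundedness itself be removed at the cost of a constant factor? This is the question whether nondisjunctive answer set programming is more compact than SAT once new atoms are allowed. To our knowledge no superlinear lower bound was known, even under a complexity assumption.

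In this paper we answer the question negatively under Weak \#ETH, a hypothesis on counting that is recalled in Section~\ref{prelim}. There are programs of size $n$ all of whose encodings have size $\Omega(n\sqrt{\log n})$ (Theorem~\ref{main}). The same bound holds for translations into tight programs and for encodings of acyclicity. The following example shows where the extra power of programs comes from.

\begin{example}\label{ex:switch}
Two wires pass through a switch that exchanges them when $p$ holds. The second input is released only after a signal has reached the first output.
\[
\begin{array}{l@{\qquad}l}
p\gets & \neg p\gets\\
\mathit{in}_1\gets & \mathit{in}_2\gets \mathit{in}_1,\mathit{out}_1\\
\mathit{out}_1\gets \mathit{in}_1,\neg p & \mathit{out}_1\gets \mathit{in}_2,p\\
\mathit{out}_2\gets \mathit{in}_2,\neg p & \mathit{out}_2\gets \mathit{in}_1,p
\end{array}
\]
If $\neg p$ is chosen, all inputs and outputs are derived. If $p$ is chosen, $\mathit{in}_2$ and $\mathit{out}_1$ wait for each other and neither is derived. With $k$ wires, any network of switches, and rules $\mathit{in}_{j+1}\gets \mathit{in}_j,\mathit{out}_j$, all outputs are derived just when the network realises the identity permutation. Suppose that one half of the network realises $\pi$ and the other $\sigma^{-1}$. Then the $k$ wires between the halves test whether $\pi=\sigma$, so each of them does the work of about $\log k$ bits.
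\end{example}

The proof has two new parts. First we use this effect to build programs of linear size that move $N$ bits by any one of $N$ translations. Then we show that a formula for the same task must be large. For this we use recent lower bounds on tensor networks, in the form given by Dong and Fan \cite{DF}. These concern networks that compute a permutation exactly, whereas a formula gives a network whose entries are uncontrolled numbers of models. We remove these multiplicities with Strassen's algorithm for matrix multiplication. The result of Dong and Fan is quoted as Theorem~\ref{placement}, and it is the only place where the hypothesis is used.

The effect in Example~\ref{ex:switch} also has a positive consequence. The reduction from Turing machines to SAT has a logarithmic overhead in its classical form \cite{Cook}. We show that for answer set programming the overhead disappears, apart from a cost of $O(\log\log n)$ per input bit.

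Section~\ref{programs} fixes notation and constructs the programs. Section~\ref{lower} proves the lower bound. Earlier work is discussed in Section~\ref{related}, and Section~\ref{tm} contains the simulation of Turing machines. Section~\ref{concl} says what remains open. The more routine proofs are collected in the appendix.

\section{Computing with the Order of Derivations}\label{programs}

\subsection{Preliminaries and Notation}\label{prelim}

\subsubsection*{Programs}
All programs are finite and ground, and logarithms are binary. A \textit{normal program} consists of rules $a\gets b_1,\dots,b_i,\naf c_1,\dots,\naf c_j$ over atoms. A rule without a head is a constraint. Answer sets are as in \cite{GL}.

We also use the programs of \cite{VNV}. A \textit{simple program} has rules $a\gets\beta$ over classical literals, with no negation as failure. Let $I$ be a consistent set of literals. A rule is \textit{defeated} if some rule with the complementary head has both its body and its head true in $I$. The set $I$ is an \textit{extended answer set} if every rule is satisfied or defeated, and $I$ is the least set of literals closed under the rules that it satisfies.

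An \textit{ordered program} is a simple program with a strict partial order on its rules. One extended answer set $I$ is at least as good as another, $J$, if every rule satisfied by $J$ but not by $I$ is outranked by a rule satisfied by $I$ but not by $J$. The \textit{preferred} answer sets are those to which no other is strictly better.

\subsubsection*{Encodings}
The \textit{size} of a program, and the size $\|F\|$ of a formula $F$ in conjunctive normal form (CNF), is its number of occurrences of literals.

\begin{definition}
Let $P$ be a program and $A$ its set of atoms. A CNF $F$ is an \textbf{encoding} of $P$ if
\[
\{I\cap A\mid I\text{ is a model of }F\}=\{M\cap A\mid M\text{ is an answer set of }P\}.
\]
For simple and ordered programs we use extended and preferred answer sets, respectively.
\end{definition}

Thus $F$ may have any number of new atoms and clauses of any length. Different answer sets may correspond to different numbers of models.

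\subsubsection*{The hypothesis}
\textit{Weak \#ETH} states that there is no $\eta>0$ for which a deterministic algorithm counts the models of every 3-CNF with $v$ variables and length $s$ in time $2^{O(v^{1-\eta})}\mathrm{poly}(s)$. It follows from the Satisfiability Hypothesis of Stearns and Hunt \cite{SH}, which excludes time $O(2^{s^{1-\varepsilon}})$ for deciding a CNF of length $s$. The algorithms announced in 2026 against the Exponential Time Hypothesis take time $2^{O(v\log\log v/\sqrt{\log v})}$, which is consistent with both hypotheses \cite{MIT}.

\subsection{Switched Graphs and Selection Circuits}

It is convenient to describe our programs in two steps.

\begin{definition}
A \textbf{switched graph} $\Gamma$ over a set $X$ of atoms is a directed graph in which some arcs are labelled by literals over $X$. Under an assignment to $X$, an arc is \textbf{active} if it has no label or a true label. The assignment is \textbf{accepted} if the active arcs contain no cycle.

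The simple program $S(\Gamma)$ consists of the following rules, where $\neg\neg p$ means $p$.
\[
\begin{array}{ll}
p\gets\qquad \neg p\gets & \text{for each }p\in X,\\
d_e\gets d_u & \text{for each arc }e=(u,v),\\
d_e\gets\neg\ell & \text{for each arc $e$ with label }\ell,\\
d_v\gets\{d_e\mid e\text{ enters }v\} & \text{for each vertex }v,\\
\ok\gets\{d_v\mid v\text{ is a vertex}\}.
\end{array}
\]
The normal program $P(\Gamma)$ is obtained by writing a new atom $\bar p$ for each $\neg p$ and replacing the rules in the first line by $p\gets\naf\bar p$ and $\bar p\gets\naf p$.
\end{definition}

Both programs have size linear in the number of vertices, arcs and atoms of $\Gamma$.

\begin{lemma}\label{graphprog}
The extended answer sets of $S(\Gamma)$, the preferred answer sets of $S(\Gamma)$ with the empty order, and the answer sets of $P(\Gamma)$ are each in one-to-one correspondence with the assignments to $X$. The set corresponding to $\alpha$ agrees with $\alpha$ on $X$, and it contains $\ok$ iff $\Gamma$ accepts $\alpha$.
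\end{lemma}

The next model has wires that carry numbers rather than bits.

\begin{definition}
A \textbf{selection circuit} over $X$ is a sequence of nodes, together with a set of pairs of nodes called \textbf{tests}. A node is either a \textbf{source}, labelled by a constant in $\{0,\dots,q\}$, or a \textbf{selector} $(p,u_0,u_1)$, where $p\in X$ and $u_0,u_1$ are earlier nodes.

Under an assignment to $X$, the value of a source is its constant. The value of a selector is that of $u_1$ if $p$ is true and that of $u_0$ otherwise. The assignment is \textbf{accepted} if the two nodes of every test have equal values. The \textbf{size} of the circuit is $q+|X|$ plus the number of nodes and tests.
\end{definition}

Writing the values in binary gives a CNF that is larger by a factor $O(\log q)$. A program does not have to pay this factor.

\begin{theorem}\label{selection}
For every selection circuit of size $m$ there is a switched graph with $O(m)$ vertices and arcs that accepts the same assignments.
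\end{theorem}

\begin{proof}
The graph has a path $c_0\to c_1\to\dots\to c_{q+1}$, the \textit{clock}, and two vertices $v^+,v^-$ for each node $v$. Its other arcs are as follows.
\begin{itemize}
\item A source $v$ with constant $j$ gives $c_j\to v^+$ and $v^-\to c_{j+1}$.
\item A selector $v=(p,u_0,u_1)$ gives $u_0^+\to v^+$ and $v^-\to u_0^-$ with label $\neg p$, and $u_1^+\to v^+$ and $v^-\to u_1^-$ with label $p$.
\item A test $\{u,v\}$ gives $u^+\to v^-$ and $v^+\to u^-$.
\end{itemize}
Fix an assignment.

\fbox{$\Longrightarrow$} Suppose that all tests succeed. List the clock vertices in order. Between $c_j$ and $c_{j+1}$, insert first the vertices $v^+$ of the nodes with value $j$, in the order of the circuit, and then their vertices $v^-$, in the reverse order. Every active arc goes forward in this list, so there is no cycle.

\fbox{$\Longleftarrow$} By induction on the nodes, if $v$ has value $j$ then there are active paths from $c_j$ to $v^+$ and from $v^-$ to $c_{j+1}$. Suppose that a test $\{u,v\}$ fails, where $u$ has value $j$ and $v$ has value $i<j$. Then there is an active path from $c_j$ through $u^+$ and $v^-$ to $c_{i+1}$. Since $i+1\le j$, the clock closes it to a cycle.
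\end{proof}

If each constant labels a bounded number of sources, and each node is used by a bounded number of selectors and tests, this graph has bounded degree.

\subsection{Moving Bits with Programs of Linear Size}

A \textit{switching network} is a sequence of switches on a set of wires. Each switch has two wires and an atom, and it exchanges the contents of the wires when the atom is true. An assignment thus determines a permutation of the wires.

Whether this permutation is the identity can be tested by a selection circuit whose size is linear in the number of wires and switches. Give each wire a source with its own constant, replace each switch by two selectors, and test the last node of each wire against its source.

\begin{theorem}\label{translate}
Let $\lambda\ge4$, $h=2^\lambda$ and $N=h^2$. Take atoms $x_{i,j},y_{i,j},z_{i,j}$ for $i,j\in\{0,1\}^\lambda$, and two vectors $s,t$ of $\lambda$ atoms each. There is a switched graph $\Gamma_\lambda$ of bounded degree, with $O(N)$ vertices and arcs, that accepts an assignment iff
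\[
z_{i\oplus s,\,j}=x_{i,j}\quad\text{and}\quad y_{i,\,j\oplus t}=z_{i,j}\qquad\text{for all }i,j.
\]
\end{theorem}

\begin{proof}
We first store $h$ bits in a permutation of only $O(h/\lambda)$ wires. Let $\kappa$ be least with $\kappa2^{\kappa-1}\ge h$, and put $k=2^\kappa$. From $2^\lambda\le2^{2\kappa}$ we get $\kappa\ge\lambda/2\ge2$, and so $\kappa-1\ge\lambda/4$. Minimality gives $(\kappa-1)k<4h$. Hence
\begin{equation}\label{eq:k}
\lambda k<16h.
\end{equation}

The butterfly network on the wires $\{0,1\}^\kappa$ has $\kappa$ layers. Layer $r$ has a switch for each pair of wires that differ only in coordinate $r$. Keep any $h$ of these $\kappa k/2$ switches, and let $B(\xi)$ be the permutation obtained from the setting $\xi\in\{0,1\}^h$. A token that travels from $u$ to $v$ must be on wire $(v_1,\dots,v_r,u_{r+1},\dots,u_\kappa)$ after layer $r$. So $B(\xi)$ determines the route of every token, and therefore the state of every switch. Thus $B$ is injective. Reversing the order of the switches gives $B(\xi)^{-1}$.

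Now take $hk$ wires $(i,u)$, with $i\in\{0,1\}^\lambda$ and $u\in\{0,1\}^\kappa$. The permutation $(i,u)\mapsto(i\oplus s,u)$ is realised by $\lambda$ layers of $hk/2$ switches, where $s_r$ controls all switches of layer $r$. Let $x_i$ and $z_i$ denote the $i$th rows of $x$ and $z$. Apply the following four networks in turn:
\begin{enumerate}
\item $B(x_i)$ on the wires $(i,\cdot)$, for every $i$;
\item $(i,u)\mapsto(i\oplus s,u)$;
\item $B(z_i)^{-1}$ on the wires $(i,\cdot)$, for every $i$;
\item $(i,u)\mapsto(i\oplus s,u)$.
\end{enumerate}
The result maps $(i,u)$ to $(i,B(z_{i\oplus s})^{-1}B(x_i)u)$. As $B$ is injective, this is the identity iff $z_{i\oplus s}=x_i$ for all $i$. By \eqref{eq:k} there are at most $4N$ wires and $2h^2+\lambda hk<18N$ switches.

On a disjoint set of wires, use the same construction for the columns of $z$ and $y$, with $t$ in place of $s$. Test the union of the two networks for the identity and apply Theorem~\ref{selection}.
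\end{proof}

\section{Lower Bounds for Encodings}\label{lower}

\subsection{Definitions and Basic Results}

Once $s$ and $t$ are fixed, the graph $\Gamma_\lambda$ forces $y$ to be a rearrangement of $x$. This is all that the lower bound uses.

\begin{definition}
Let $F$ be a CNF with distinguished atoms $x_1,\dots,x_N$ and $y_1,\dots,y_N$. It \textbf{realises} a permutation $\pi$ of $\{1,\dots,N\}$ if there is an assignment $\rho$ to some of its other atoms with the following property: an assignment to the distinguished atoms, together with $\rho$, extends to a model of $F$ iff $y_{\pi(i)}=x_i$ for all $i$.

A nonempty set $\Pi$ of permutations is \textbf{uniform} if, for every $i$, the value $\pi(i)$ is uniformly distributed when $\pi$ is drawn uniformly from $\Pi$.
\end{definition}

The cyclic shifts form a uniform set, and so do the translations $(i,j)\mapsto(i\oplus s,j\oplus t)$.

Let $K$ be a field. We consider nonzero tensors over $K$ with finitely many legs, each placed at a point of a metric space. Write $T\ge T'$ if $T'$ is obtained from $T$ by applying one linear map at each point. Such a map acts jointly on the legs at that point, and it may create or remove legs there. For points $u,v,w$, put
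\[
E_{uv}=\ket0_u\ket0_v+\ket1_u\ket1_v,\qquad
U_{uvw}=\ket0_u\ket0_v\ket0_w+\ket1_u\ket1_v\ket1_w .
\]

\begin{definition}
A \textbf{priced space} over $K$ is a metric space, with distance $d$, together with a real number $\price(T)$ for each such tensor, where
\begin{enumerate}
\item $\price(E_{uv})=d(u,v)$;
\item $\price(T\otimes T')=\price(T)+\price(T')$;
\item $T\ge T'$ implies $\price(T)\ge\price(T')$.
\end{enumerate}
A \textbf{placement} of a graph is a map from its vertices to a priced space. We write $d(u,v)$ for the distance between the images of two vertices. The \textbf{length} of the placement is the sum of $d(u,v)$ over the edges.
\end{definition}

The spectral spaces introduced by OpenAI have these three properties \cite[Section~2.2]{DF}. We use the following result about them. It combines Proposition~2.2 and Lemma~2.3 of the preprint \cite{DF}, whose proofs rest on OpenAI's preprints on the asymptotic spectrum of tensors.

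\begin{theorem}[Dong and Fan]\label{placement}
Assume Weak \#ETH. For every $\Delta$ there is a $C>0$ such that every connected graph of maximum degree at most $\Delta$ has a placement in a priced space over $\mathbb C$ with two properties. The mean of $d(u,v)^2$ over the edges is at most $1$. For every vertex $c$ and every nonempty set $B$ of vertices,
\[
\frac1{|B|}\sum_{b\in B}d(c,b)^2\ \ge\ C^{-1}\log|B|-1 .
\]
\end{theorem}

A formula can be read as a tensor network in the usual way. The entries of the resulting tensor count models, so we only know which of them are nonzero.

\begin{lemma}\label{network}
Let $K$ be infinite, and let $F$ be a CNF that realises at least one permutation. There is a connected graph $G(F)$ with maximum degree at most $4$, at most $3\|F\|$ edges, and distinct vertices $a_1,\dots,a_N,b_1,\dots,b_N$, such that the following holds. For every permutation $\pi$ realised by $F$ there is a function $w_\pi:\{0,1\}^N\to K\setminus\{0\}$ for which, in every placement,
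\[
\bigotimes_{uv\text{ edge of }G(F)}E_{uv}\ \ge\ D_\pi:=\sum_{x\in\{0,1\}^N}w_\pi(x)\bigotimes_{i=1}^N\ket{x_i}_{a_i}\ket{x_i}_{b_{\pi(i)}} .
\]
\end{lemma}

\subsection{Removing Multiplicities}

If $w_\pi$ were constant, the price of $D_\pi$ would be $\sum_i d(a_i,b_{\pi(i)})$, and we could apply Theorem~\ref{placement} at once. In general $w_\pi$ is an arbitrary function of all $N$ bits. It can be cancelled by sending the bits to one point and dividing there, but this may cost as much as the distances that we want to bound.

The solution is to get more out of each bit. We deliver it to two destinations, which gives a tensor $U_{uvw}$. Fast matrix multiplication turns $17$ such tensors into $18$ tensors of the form $E_{uv}$. Cancelling the weights uses up only $17$ of these, and one is left over. The next theorem needs no complexity assumption.

\begin{theorem}\label{centre}
Let $K$ be infinite, and let $F$ realise every member of a uniform set $\Pi$. For every placement of $G(F)$ of length $L$ there is a vertex $c$ with
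\[
\sum_{j=1}^N d(c,b_j)\le34L .
\]
\end{theorem}

\begin{proof}
Choose a vertex $c$ that minimises $\gamma=\frac1N\sum_j d(c,b_j)$. By Lemma~\ref{network}, $\price(D_\pi)\le L$ for every $\pi\in\Pi$.

Let $\pi,\sigma\in\Pi$ and consider
\[
D_\pi\otimes D_\sigma\otimes\bigotimes_{j=1}^N E_{b_jc}.
\]
Its price is at most $2L+N\gamma$. Call the map that sends $\ket\xi\ket\xi$ to $\ket\xi$, and $\ket\xi\ket{\xi'}$ to $0$ for $\xi\ne\xi'$, a \textit{merge}. At each $a_i$, merge the leg of $D_\pi$ with the leg of $D_\sigma$. At each $b_j$, merge the leg of $D_\pi$ with the leg of $E_{b_jc}$. The result is
\[
\sum_x w_\pi(x)w_\sigma(x)\,\ket x_c\bigotimes_{i=1}^N\ket{x_i}_{a_i}\ket{x_i}_{b_{\pi(i)}}\ket{x_i}_{b_{\sigma(i)}},
\]
where $\ket x_c$ consists of the $N$ legs sent to $c$, suitably ordered. Apply to these legs the linear functional $\ket x\mapsto(w_\pi(x)w_\sigma(x))^{-1}$. What remains is the product of the tensors $U_{a_ib_{\pi(i)}b_{\sigma(i)}}$. Therefore
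\begin{equation}\label{eq:upper}
\sum_{i=1}^N\price(U_{a_ib_{\pi(i)}b_{\sigma(i)}})\le2L+N\gamma .
\end{equation}

Next, $E_{uv}\otimes E_{vw}\otimes E_{wu}$ is the tensor of $2\times2$ matrix multiplication. By Strassen \cite{Str} it has rank at most $7$ over every field. Its sixth power therefore has rank at most $7^6=117649<2^{17}$. The tensor $U_{uvw}^{\otimes17}$ is $\sum_r\ket r_u\ket r_v\ket r_w$ with $2^{17}$ terms, so local maps turn it into any tensor of rank at most $2^{17}$ at $u,v,w$. Hence
\begin{equation}\label{eq:strassen}
17\,\price(U_{uvw})\ge6\bigl(d(u,v)+d(v,w)+d(w,u)\bigr).
\end{equation}
This also holds when some of the points coincide. Together, \eqref{eq:upper} and \eqref{eq:strassen} give
\[
6\sum_{i=1}^N\bigl(d(a_i,b_{\pi(i)})+d(a_i,b_{\sigma(i)})+d(b_{\pi(i)},b_{\sigma(i)})\bigr)\le17(2L+N\gamma).
\]

Finally, draw $\pi$ and $\sigma$ independently and uniformly from $\Pi$. Each of the $3N$ distances on the left is between some vertex and a uniform $b_j$ that is independent of it. By the choice of $c$, each has expectation at least $\gamma$. So $18N\gamma\le34L+17N\gamma$, that is, $N\gamma\le34L$.
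\end{proof}

\begin{theorem}\label{cnfbound}
Assume Weak \#ETH. There is a $\delta>0$ such that, for all sufficiently large $N$, every CNF that realises all members of a uniform set of permutations of $\{1,\dots,N\}$ has size at least $\delta N\sqrt{\log N}$.
\end{theorem}

\begin{proof}
Let $F$ be such a CNF, and place $G(F)$ as in Theorem~\ref{placement}, with $\Delta=4$. By Cauchy--Schwarz the length $L$ is at most the number of edges, so $L\le3\|F\|$.

Take $c$ from Theorem~\ref{centre}, and let $B$ consist of the $\lceil N/2\rceil$ vertices $b_j$ that are closest to $c$. Some member of $B$ is at distance at least
\[
R=\sqrt{C^{-1}\log(N/2)-1}
\]
from $c$. Hence at least $N/2$ of the $b_j$ are that far from $c$. It follows that $NR/2\le34L\le102\|F\|$.
\end{proof}

\subsection{Encoding Answer Sets}

We can now prove the main result.

\begin{theorem}\label{main}
Assume Weak \#ETH. There is an $\varepsilon>0$ such that, for every sufficiently large $n$, there is a normal program of size at most $n$ all of whose encodings have size at least $\varepsilon n\sqrt{\log n}$. The same holds for simple programs without constraints, and for ordered programs.
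\end{theorem}

\begin{proof}
By Theorem~\ref{translate}, $P(\Gamma_\lambda)$ and $S(\Gamma_\lambda)$ have size at most $AN$ for an absolute constant $A$, where $N=4^\lambda$. Take the largest $\lambda$ with $AN\le n$, so that $N>n/(4A)$. Let $F$ be an encoding of either program, or of $S(\Gamma_\lambda)$ with the empty order.

Let $\rho$ give arbitrary values to $s$ and $t$ and make $\ok$ true. By Lemma~\ref{graphprog} and Theorem~\ref{translate}, an assignment to $x$ and $y$, together with $\rho$, extends to a model of $F$ iff $y_{i\oplus s,j\oplus t}=x_{i,j}$ for all $i,j$. So $F$ realises every translation, and Theorem~\ref{cnfbound} applies.
\end{proof}

The hard programs are explicit, and given the values of their choice atoms they can be evaluated in linear time. The proof only requires $F$ to be correct on the atoms $x,y,s,t$ and $\ok$.

Recall that a normal program is \textit{tight} if its positive dependency graph has no cycle.

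\begin{corollary}\label{cor}
Assume Weak \#ETH.
\begin{enumerate}
\item A tight program whose answer sets project onto those of the normal program in Theorem~\ref{main} has size $\Omega(n\sqrt{\log n})$.
\item There are directed graphs of bounded degree, with at most $n$ arcs and one atom per arc, for which every CNF whose models project onto the acyclic sets of arcs has size $\Omega(n\sqrt{\log n})$.
\item A nondeterministic circuit of fan-in two that recognises the triples $(x,y,s)$ in which $y$ is the cyclic shift of $x\in\{0,1\}^N$ by $s$ places has $\Omega(N\sqrt{\log N})$ gates.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The answer sets of a tight program are the models of its completion \cite{Fages}. With a new atom for each rule body, the completion is a CNF of linear size.

(2) Use the graph underlying $\Gamma_\lambda$. In a CNF for its acyclic sets of arcs, replace the atom of each arc by the label of that arc, or by true if it has none. The result is no larger and realises every translation.

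(3) With a new atom for each gate, the circuit becomes a CNF of linear size that realises every cyclic shift.
\end{proof}

\section{Relationship to Other Approaches}\label{related}

\subsection{Translations into SAT}

Polynomial translations with new atoms go back to Ben-Eliyahu and Dechter \cite{BD}. Janhunen \cite{Jan} reduced the overhead to a logarithmic factor. Other approaches leave foundedness outside the formula, by adding loop formulas on demand \cite{LZ} or by using a solver with a built-in acyclicity test \cite{GJR}. Corollary~\ref{cor}(2) shows that, under Weak \#ETH, such a test cannot be replaced by linearly many literals.

The earlier negative results restrict the translation or use another measure. Niemel\"a \cite{Nie} excludes modular translations. Lifschitz and Razborov \cite{LR} prove a superpolynomial bound, assuming $\mathrm P\not\subseteq\mathrm{NC}^1/\mathrm{poly}$, when no new atoms are allowed.

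The closest result is that of Hecher \cite{Hecher}, who shows under the Exponential Time Hypothesis that normal programs are harder than SAT by a logarithmic factor in the treewidth. His argument exploits the fact that an order on $k$ atoms holds about $k\log k$ bits, as do several lower bounds in parameterised complexity \cite{LMS}. We owe that idea to this line of work. It does not by itself bound the size of a formula, since a formula may spend $k\log k$ new atoms on one narrow cut. In Theorem~\ref{translate} the same wires are instead used through logarithmically many layers, so the saving applies to the program as a whole.

\subsection{Circuit Lower Bounds for Shifts}

Afshani, Freksen, Kamma and Larsen \cite{AFKL} derived lower bounds for circuits that compute shifts from a conjecture on network coding. The method of prices, and the bound $\Omega(N\sqrt{\log N})$ for exact tensor networks with uniform destinations over suitable fields, are due to OpenAI; see the account in \cite{DF}. Dong and Fan apply them to the quantum Fourier transform under Weak \#ETH. Tomar \cite[Corollary~5.31]{Tomar} states an unconditional bound of the same order for deterministic circuits that output a shifted word. We do not use his result.

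These statements do not cover encodings, which only verify a shift and may do so with many witnesses. Theorem~\ref{centre} closes that gap. The problem of removing arbitrary nonzero weights from a tensor also arises in the work of Cohn and Umans \cite{CU} on support rank, which suggested looking at matrix multiplication. Their argument concerns three parties, whereas we need a loss that is independent of the number of terminals.

\section{Application: Simulating Turing Machines}\label{tm}

Theorem~\ref{selection} is not limited to moving bits. A selection circuit can guess numbers and look them up in tables, at a cost proportional to the number of bits involved.

\begin{lemma}\label{lookup}
Let $m\ge1$ and $r\ge2$. A selection circuit can be extended, with new atoms and at a cost of $O((m+r)\log r)$ in size, in either of the following ways.
\begin{enumerate}
\item Add $m$ nodes whose values range over all of $\{0,\dots,r-1\}^m$ as the new atoms vary.
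\item Given a list of $m$ tuples of nodes and a list of $r$ tuples of nodes, all of one fixed arity, add tests that can be passed, by a choice of the new atoms, iff the value of every tuple in the first list is the value of a tuple in the second.
\end{enumerate}
\end{lemma}

A single lookup can perform $\Theta(\log T)$ steps of a Turing machine, as in the simulation of Turing machines by random access machines \cite{HPV}. Checking accesses to memory with a routing network is also a standard device \cite{Rob}. In a CNF, that network moves every bit of every word through logarithmically many layers. A program moves a whole word along a constant number of wires, and the two logarithms cancel.

\begin{theorem}\label{cooklevin}
Let $M$ be a nondeterministic multitape Turing machine, all of whose runs on binary inputs of length $n\ge4$ halt within $T\ge n$ steps. There is a normal program of size $O(T+n\log\log n)$ whose answer sets, restricted to atoms $x_1,\dots,x_n$, are exactly the inputs that $M$ accepts. For a fixed input, there is a normal program of size $O(T)$ that has an answer set iff $M$ accepts. The constants depend only on $M$, and both programs can be built in time polynomial in $T$.
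\end{theorem}

This theorem is unconditional. Under Weak \#ETH its first claim fails for CNFs. Indeed, a deterministic machine can check in linear time that $y$ is the cyclic shift of $x$ by a number of places given in unary. By Theorem~\ref{cnfbound}, a CNF for the inputs of length $n=3N$ that it accepts has size $\Omega(n\sqrt{\log n})$.

\section{Conclusions and Directions for Further Research}\label{concl}

Foundedness lets an atom carry a number, namely the time at which it is derived. As a result, programs simulate Turing machines with almost no overhead. Under Weak \#ETH, the worst-case cost of translating normal programs into SAT is a factor between $\Omega(\sqrt{\log n})$ and $O(\log n)$.

Our result falls short of a complete answer in two ways. First, the lower bound is conditional. Theorem~\ref{centre} holds over every infinite field, so the hypothesis could be dropped if the conclusion of Theorem~\ref{placement} were available unconditionally over any one such field. Second, a factor $\sqrt{\log n}$ remains between our bound and Janhunen's translation, and we do not know which of them can be improved.

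Our construction needs rules with two recursive atoms in the body. It would be interesting to know whether programs with at most one, which express reachability, have encodings of linear size. We also leave open whether the term $n\log\log n$ in Theorem~\ref{cooklevin} can be removed.

\section*{Appendix: Proofs}

\recap{Lemma~\ref{graphprog}}{The answer sets of $S(\Gamma)$ and $P(\Gamma)$ correspond to the assignments to $X$, and they contain $\ok$ just when the assignment is accepted.}

\begin{proof}
For an assignment $\alpha$, let $M_\alpha$ be the least set that contains the literals true under $\alpha$ and is closed under the rules with heads $d_e$, $d_v$ and $\ok$. These rules cannot be defeated, since no rule has a complementary head.

An extended answer set contains exactly one of $p$ and $\neg p$, because both facts must be satisfied or defeated. Being the closure of the rules that it satisfies, it equals some $M_\alpha$. Conversely, $M_\alpha$ is the closure of the rules that it satisfies, and each fact that it violates is defeated by the opposite fact. For $\alpha\ne\alpha'$, each of $M_\alpha$ and $M_{\alpha'}$ satisfies a fact that the other violates. Under the empty order they are therefore incomparable, and all are preferred.

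In $P(\Gamma)$, the only rules for $p$ and $\bar p$ force an answer set to contain exactly one of them. The remaining rules are positive. So the answer sets are the sets $M_\alpha$, with $\bar p$ written for $\neg p$.

If the active arcs have no cycle, all atoms $d_v$ are derived along a topological order, and then so is $\ok$. Suppose that there is an active cycle and that $d_v$ is derived for one of its vertices. Take the vertex $v$ on the cycle for which this happens first, and let $e=(u,v)$ be the arc of the cycle that enters it. Then $d_e$ was derived before $d_v$. As $e$ is active, $d_u$ was derived earlier still, a contradiction. So $\ok\notin M_\alpha$.
\end{proof}

\recap{Lemma~\ref{network}}{There is a connected graph $G(F)$, with degree at most $4$ and at most $3\|F\|$ edges, whose edge tensors yield $D_\pi$ for every $\pi$ realised by $F$.}

\begin{proof}
Delete tautologies and repeated literals, so that no clause mentions an atom twice. No clause is empty, since $F$ is satisfiable. Each distinguished atom occurs in $F$, since changing it alone can affect satisfiability. We ignore atoms that do not occur.

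The graph has a vertex for each occurrence of a literal and a \textit{root} for each atom. It has three kinds of paths:
\begin{itemize}
\item for each atom, a path from its root through its occurrences;
\item for each clause, a path through its occurrences;
\item one path through all roots.
\end{itemize}
Each kind contributes at most $\|F\|$ edges. The graph is connected and has degree at most $4$. Let $a_i$ and $b_j$ be the roots of $x_i$ and $y_j$.

The product of the tensors $E_{uv}$ is the sum over all ways to put a bit on each edge, where both endpoints hold that bit. Fix $\pi$, its assignment $\rho$, and a scalar $\mu_p\in K$ for each atom $p$. We describe the linear map at each vertex by requirements on the bits that it holds. A basis vector that violates a requirement is sent to $0$.

Edges on the path through the roots must carry $0$. At an occurrence, let $\xi$ be the bit on the incoming edge of its atom's path. The outgoing edge of that path, if there is one, must also carry $\xi$. Form the disjunction of the value of the literal under $\xi$ and the bit on the incoming edge of the clause's path, taken to be $0$ if there is no such edge. This disjunction must equal the bit on the outgoing edge of the clause's path, or $1$ if there is no such edge. If these requirements hold, the map gives the scalar $1$.

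At the root of $p$, the bit $\xi$ on the path of $p$ must agree with $\rho$, if $\rho$ assigns $p$. The map multiplies by $\mu_p$ when $\xi=1$. If $p$ is distinguished, it also outputs $\ket\xi$.

The labellings that meet all requirements correspond one-to-one to the models of $F$ that extend $\rho$. So the coefficient of $\ket x\ket y$ in the resulting tensor is the sum of $\prod_{p\in I}\mu_p$ over those models $I$ that also agree with $x$ and $y$. The sum is empty unless $y_{\pi(i)}=x_i$ for all $i$. In that case it is a nonzero polynomial in the $\mu_p$, because distinct models give distinct monomials. As $K$ is infinite, we can choose the $\mu_p$ so that none of these $2^N$ polynomials vanishes. Over $\mathbb C$ we may take every $\mu_p=1$.
\end{proof}

\recap{Lemma~\ref{lookup}}{Guessing $m$ values among $r$ constants, or looking up $m$ tuples in a list of $r$ tuples, costs $O((m+r)\log r)$.}

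\begin{proof}
By repeating inputs, we may assume that $r$ is a power of two. We use a generalised connection network in the sense of \cite{Tho}, with $r$ inputs and $r$ outputs.

First apply a Bene\v s network \cite{Benes}, which realises every permutation with $O(r\log r)$ switches. Next apply a chain of $r-1$ selectors, in which each position either keeps its value or takes the new value of the preceding position. Then apply a second Bene\v s network. Each switch and each selector of the chain has its own new atom.

Under any assignment, each output copies some input, and which input it copies depends only on the new atoms. Moreover, every map from outputs to inputs can be obtained. The first network puts each requested input at the start of an interval whose length is its number of requests. The chain fills the intervals, and the second network distributes the copies.

For (1), use $\lceil m/r\rceil$ such networks with the constants as inputs. For (2), use $\lceil m/r\rceil$ such networks for each coordinate, with the second list as inputs. Corresponding networks for different coordinates share their atoms, so the outputs are whole tuples of that list. Test them, coordinate by coordinate, against the tuples of the first list.
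\end{proof}

\recap{Theorem~\ref{cooklevin}}{A machine that halts within $T$ steps is simulated by a normal program of size $O(T+n\log\log n)$, and of size $O(T)$ for a fixed input.}

\begin{proof}
It suffices to build a selection circuit of the stated size in which an input extends to an accepted assignment iff $M$ accepts it. The program is then $P(\Gamma)$, for the graph $\Gamma$ of Theorem~\ref{selection}, together with the constraint $\gets\naf\ok$. We may assume that $T$ is large, that the tapes are infinite in both directions, and that $M$ idles after halting. Let $g$ be the size of the tape alphabet.

\textit{Phases.} Let $w$ be the largest power of two with $w\le\theta\log T$, for a constant $\theta>0$ chosen below. Divide each tape into blocks of $w$ cells. Represent it by a window of three consecutive blocks, with the head in the middle one, and by two stacks that hold the blocks to the left and to the right. A \textit{summary} consists of the state of $M$, all windows, and the positions of the heads within them.

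In one \textit{phase}, $M$ takes $w$ steps, during which the heads stay inside their windows. If a head ends in an outer block, its window then slides by one block. This pushes a block on one stack and pops the other. Thus a phase is described by a tuple of fixed arity. It contains the old and new summaries and, for each stack, the top block, the operation (push, pop or stay), and the block pushed, taken to be blank if there is none.

The numbers of blocks, summaries and legal tuples are all $2^{O(w)}$. Choose $\theta$ so that they are at most $\sqrt T$, and code blocks, summaries and operations by numbers below $\sqrt T$.

Let $M$ begin by moving its first head to the right until it meets a nonblank symbol. We can then start with blank windows, and with the input blocks $I_1,\dots,I_{n'}$ on the right stack of the first tape, where $n'=\lceil n/w\rceil$. This adds at most $2w$ steps, so $m=\lceil T/w\rceil+2=O(T/\log T)$ phases suffice.

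\textit{Checking a run.} Suppose for now that nodes with the values $I_1,\dots,I_{n'}$ are available. Use Lemma~\ref{lookup}(1) to guess the summaries $\sigma_2,\dots,\sigma_{m+1}$. For each stack and each $t\le m$, guess an operation $\mathit{op}_t$, blocks $\mathit{new}_t$ and $\mathit{sym}_t$, and addresses $\mathit{next}_t$ and $\mathit{top}_{t+1}$. All guesses range over $\{0,\dots,2m\}$. The initial summary $\sigma_1$ is a constant.

Each stack has a list of \textit{cells} of the form (address, block, address of the cell below). The list consists of $(0,\text{blank},0)$ and the cells $(t,\mathit{new}_t,\mathit{top}_t)$ for $1\le t\le m$. The input stack also has the cells $(m+i,I_i,m+i+1)$ for $i<n'$, and $(m+n',I_{n'},0)$. The constant $\mathit{top}_1$ is $m+1$ for the input stack and $0$ for the others. With Lemma~\ref{lookup}(2), impose the following conditions for all $t\le m$.
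\begin{enumerate}
\item For each stack, $(\mathit{top}_t,\mathit{sym}_t,\mathit{next}_t)$ is one of its cells.
\item For each stack, $(t,\mathit{op}_t,\mathit{top}_{t+1})$ belongs to the list of all triples $(u,\text{push},u)$, $(u,\text{pop},\mathit{next}_u)$ and $(u,\text{stay},\mathit{top}_u)$ with $1\le u\le m$.
\item The summaries $\sigma_t,\sigma_{t+1}$ and the values $\mathit{sym}_t,\mathit{op}_t,\mathit{new}_t$ of all stacks form a legal phase.
\end{enumerate}
Also require $\sigma_{m+1}$ to belong to the list of accepting summaries. If that list is empty, the theorem is trivial.

An accepting run clearly supplies values that meet these conditions. Conversely, suppose that they are met. We claim that the first $t-1$ phases form a run of $M$, and that following the addresses from $\mathit{top}_t$ spells out the contents of each stack after that run, followed by blanks. This holds for $t=1$. The cells have distinct addresses, so (1) makes $\mathit{sym}_t$ the top block and $\mathit{next}_t$ the address of the rest of the stack. By (3), phase $t$ continues the run. By (2), $\mathit{top}_{t+1}$ represents the stack after the operation $\mathit{op}_t$. The claim follows by induction, and the last summary shows that the run accepts.

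We have used $O(m)$ guesses and a constant number of lookups between lists of length $O(m)$. All constants are $O(m)$. The size so far is $O(m\log m)=O(T)$. For a fixed input the $I_i$ are constants, which proves the second claim.

\textit{Reading the input.} Pad the input with blanks to length $n'w$. A selector controlled by $x_i$ produces the code of the $i$th symbol. For $j=1,\dots,\log w$, guess the codes of the $n'w/2^j$ aligned subwords of length $2^j$. Look up each triple (left half, right half, whole subword) in the table of all $g^{2^j}$ correct triples. By Lemma~\ref{lookup}, level $j$ costs $O(n'w+2^jg^{2^j})$. The last level provides $I_1,\dots,I_{n'}$.

Since $g^w\le\sqrt T$, the total cost of reading the input is $O(n\log\log T+T)$. If $T\le n^2$ then $\log\log T=O(\log\log n)$, and otherwise $n\log\log T=O(T)$. This gives the bound $O(T+n\log\log n)$. All tables and networks can be listed in time polynomial in $T$.
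\end{proof}

\end{document}
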